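\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb}

\newenvironment{preuve}[1][]
{\vskip 2mm\noindent {\bf Proof#1: }}{$\Box$ \vskip 2mm}
\newcommand{\db}{\bar\partial}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\title{Rational convexity of Lagrangian immersions\\ with arbitrary double points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\centerline{\textbf{Abstract}}
The image of a compact $C^\infty$ immersion in $\Cc^n$ that is isotropic for a
K\"ahler form is rationally convex whatever its double points, provided that any
three or more branches meet cleanly. This extends theorems of Duval--Sibony,
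Gayet and Duval--Gayet. The statement for all immersions is false: a single
degenerate triple point can destroy it. For $n\ge3$ it also fails in every
finite class of differentiability, even without triple points.\\

\centerline{\textbf{R\'esum\'e}}
L'image d'une immersion compacte $C^\infty$ dans $\Cc^n$, isotrope pour une forme
de K\"ahler, est rationnellement convexe quels que soient ses points doubles, d\`es
que les intersections d'au moins trois branches sont nettes. Un seul point triple
d\'eg\'en\'er\'e, ou une r\'egularit\'e finie, peut mettre ce r\'esultat en d\'efaut.\\

\textsc{Keywords}: Rational convexity, Lagrangian immersion,
H\"ormander $L^2$ estimates, quantitative Sard theorem.

\textsc{AMS classification}: 32E20, 32E30, 53D12

\section{Introduction}

The rational hull $r(X)$ of a compact set $X\subset\Cc^n$ consists of the points
$x$ such that every polynomial vanishing at $x$ has a zero on $X$. When $r(X)=X$
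one calls $X$ \textit{rationally convex}. By the Oka--Weil theorem, functions
holomorphic near such a set are uniform limits on it of rational functions.

Points of the hull are usually found by the argument principle: a compact
holomorphic curve whose boundary lies in $X$ and is null-homologous there belongs
to $r(X)$. Stokes' formula forbids such curves when $X$ is a submanifold
\textit{isotropic} for a K\"ahler form $\om$ on $\Cc^n$, that is, when $\om$ pulls
back to zero on $X$. In dimension $n$ one says \textit{Lagrangian}. Duval and
Sibony ([Du,Si], after [Du] for surfaces) showed that compact embedded isotropic
submanifolds are indeed rationally convex. For immersions, the following is known.

\vskip 2mm\noindent{\bf Theorem} \textit{A compact smooth immersed Lagrangian
submanifold of $(\Cc^n,\om)$ is rationally convex if its self-intersections are
finitely many transverse double points} (Gayet [Ga]). \textit{One may also allow
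quadratic self-tangencies} (Duval and Gayet [Du,Ga]).\vskip 2mm

Gayet remarks that transverse points of higher multiplicity can be allowed too.
Mitrea [Mi] characterized rational convexity for a class of immersions with
finitely many multiple points, using forms that degenerate near these points, and
Gupta and Sahu [Gu,Sa] found the exact converse of Gayet's theorem. In another
direction, Shafikov and Sukhov [Sh,Su] treated surfaces with open Whitney
umbrellas. All these results concern isolated singular points.

The natural question is whether any hypothesis on the self-intersections is needed.
We show that none is needed for two branches, and that one is needed for three.

Let $\iota:M\to\Cc^n$ be an immersion of a compact manifold without boundary, not
necessarily connected, and let $S=\iota(M)$. The \textit{branches} at $p\in S$ are
the images of small neighbourhoods of the points of $\iota^{-1}(p)$; two of them may
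coincide as sets. Submanifolds $V_j$ \textit{meet cleanly} if $\bigcap V_j$ is a
submanifold whose tangent space at each point $q$ is $\bigcap T_qV_j$.

\begin{theorem}
Let $\iota$ be of class $C^\infty$ and isotropic for a K\"ahler form on $\Cc^n$.
Suppose that near each point of $S$, any three or more of the branches meet cleanly.
Then $S$ is rationally convex, and every continuous function on $S$ is a uniform
limit of rational functions with poles off $S$.
\end{theorem}

\textit{Remark: }Nothing is assumed about pairs of branches. They may be tangent
to infinite order, or meet along a Cantor set or a set with interior. The hypothesis
holds if there is no triple point, and more generally if no nonzero vector is
tangent to three branches at the same point. So Theorem~1 contains the theorems of
[Du,Si], [Ga] and [Du,Ga] quoted above, as well as Gayet's remark. It also shows that
\textit{the union of any two compact embedded $C^\infty$ Lagrangian submanifolds of
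$(\Cc^n,\om)$ is rationally convex}.\\

In this last statement one can replace neither ``two'' by ``three'' nor $C^\infty$
by $C^r$. Let $\om_0$ be the standard form.

\begin{theorem}
For every $n\ge2$ there is a compact $C^\infty$ Lagrangian immersion in
$(\Cc^n,\om_0)$, with exactly one triple point and no point of higher multiplicity,
whose image is not rationally convex. The image can be taken to be one immersed
torus, or the union of three embedded tori.
\end{theorem}

\begin{theorem}
For every $n\ge3$ and every finite $r\ge1$ there are two compact embedded Lagrangian
submanifolds of $(\Cc^n,\om_0)$, one of class $C^\infty$ and one of class $C^r$,
whose union is not rationally convex.
\end{theorem}

We do not know whether the hypothesis of Theorem~1 can be dropped for real analytic
immersions, nor whether Theorem~3 holds for $n=2$.

\subsection{Summary of the proof in the transverse case}

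We follow the account in [Du,Ga]. Write $\om=dd^c\phi$, where $d^c=i(\db-\partial)$.
One perturbs and rescales $\om$ so that the periods of $d^c\phi$ on $S$ lie in
$2\pi\Zz$. If $\theta$ is a primitive of $d^c\phi$ on $S$, then $\phi+i\theta$ has a
$\db$-flat extension $h_j$ from each branch $V_j$, and $\phi-\re h_j$ is comparable
to $d^2(.,V_j)$. For a large integer $k$, the sum $e^{kh_1}+e^{kh_2}$ is very close
to a holomorphic function in the norm weighted by $e^{-k\phi}$. What is needed is a
lower bound for this sum on $S$.

On $V_1$ the quotient $e^{k(h_2-h_1)}$ lies in the closed unit disc. At a transverse
double point its modulus drops before its argument can reach $\pi$, so it stays away
from $-1$. This fails at a tangency. Duval and Gayet then modify the potential, using
the normal form of a quadratic tangency.

\subsection{Summary of the proof in the general case}

We keep the sum $e^{kh_1}+e^{kh_2}$ and leave $\om$ unchanged. The $\db$-correction is
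smaller than any power of $1/k$, so a polynomial lower bound is enough. Where the
branches are at least $k^{-2}$ apart, the modulus of the quotient gives such a bound.
Where they are closer, its argument is essentially $k$ times an almost critical value
of a fixed smooth function. By Yomdin's quantitative Sard theorem there are few such
values, and for a suitable \textit{real} $k$ all these arguments avoid $\pi$.

Since $k$ is real, the periods of $d^c\phi$ must be absorbed by a factor common to all
branches. For this the class of $\iota^*d^c\phi$ has to come from a neighbourhood of
$S$. We deduce this from the fact that a $C^\infty$ closed $1$-form on a compact
manifold is exact near its zero set (Lemma~2). The example of Theorem~3 exploits the
failure of this fact in class $C^r$.

Finally, we add to the sum a term with a large coefficient along each intersection of
three or more branches. A dominant extra term is already used at isolated points in
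[Du,Ga], and along the clean intersection of two isotropic submanifolds in an argument
of Auroux ([Pa,To], Theorem 3.3, in the symplectic setting of [Au,Ga,Mo]). Here it has
to be combined with the small margin left by a degenerate pair of branches.

\section{Proof of Theorem 1}

We fix a smooth potential $\phi$ of $\om$ and put $\lam=d^c\phi$. A smooth function
or form is \textit{flat} on a set if it vanishes there with all its derivatives, and
$g$ is \textit{$\db$-flat} if $\db g$ is flat. Isotropic submanifolds are totally
real, and a smooth function on a totally real submanifold has local extensions that
are $\db$-flat on it ([H\"o,We], with Borel's lemma for the infinite order). The
letters $c,C$ denote positive constants independent of the real parameter $k$, and
$O(k^{-\infty})$ means $O(k^{-N})$ for every $N$.

\subsection{A lemma for rational approximation}

The following is a variant of Lemma 1 of [Ga].

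\begin{lemma}
Suppose that the functions $\db$-flat on $S$ are dense in $C(S)$. Suppose also that,
for a sequence of real numbers $k\to\infty$, there are smooth functions $s_k$
supported in a fixed compact set, with
$$|s_k|\le Ce^{k\phi-ckd^2(.,S)},\qquad |\db s_k|=O(k^{-\infty})e^{k\phi},\qquad
|s_k|\ge ck^{-3}e^{k\phi}\ \text{ on } S.$$
Then the conclusions of Theorem 1 hold.
\end{lemma}

\begin{preuve}
Let $g$ be $\db$-flat on $S$. Since $d^{2N}e^{-ckd^2}=O(k^{-N})$, we have
$|\db(gs_k)|=O(k^{-\infty})e^{k\phi}$. On a large ball $B$, H\"ormander's theorem
[H\"o] with the weight $2k\phi+|z|^2$ gives a solution of $\db v=\db(gs_k)$ with
$\|ve^{-k\phi}\|_{L^2(B)}=O(k^{-\infty})$. For $z\in S$ we have, by [H\"o,We],
$$|v(z)|\le C\Big(k^{-1}\|\db v\|_{L^\infty(B(z,1/k))}+k^{n}\|v\|_{L^2(B(z,1/k))}\Big).$$
The oscillation of $k\phi$ on $B(z,1/k)$ is bounded, so $|v|=O(k^{-\infty})e^{k\phi}$
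on $S$. Let $P_k$ be the holomorphic function $gs_k-v$, and let $Q_k$ be the one
obtained for $g=1$. By the lower bound on $s_k$, the function $Q_k$ has no zero on $S$
for large $k$, and $P_k/Q_k\to g$ uniformly on $S$. Replacing $P_k$ and $Q_k$ by
Taylor polynomials, we see that rational functions are dense in $C(S)$.

Let $x\notin S$. If $R_j$ is rational and close on $S$ to $\bar z_j-\bar x_j$, then
$\sum(z_j-x_j)R_j$ has no zero on $S$. Clearing denominators gives a polynomial that
vanishes at $x$ and nowhere on $S$.
\end{preuve}

\subsection{The periods of $d^c\phi$}

We use the following case of Yomdin's quantitative Sard theorem [Yo].

\vskip 2mm\noindent{\bf Theorem} (Yomdin) \textit{Let $f$ be a real $C^\infty$ function
near a compact subset $Y$ of a Riemannian manifold, and let $\tau>0$. As $\ep\to0$, the
set $f(Y\cap\{|df|\le\ep\})$ can be covered by $O(\ep^{-\tau})$ intervals of length
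$\ep$.}\vskip 2mm

\begin{lemma}
A closed $C^\infty$ $1$-form $\eta$ on a compact manifold $Y$ is exact on a
neighbourhood of its zero set.
\end{lemma}

\begin{preuve}
Let $Z_\ep=\{|\eta|<\ep\}$. Identify $H_1(Y,\Rr)$ with $\Rr^b$ so that the integral
classes form $\Zz^b$. The image of $H_1(Z_\ep,\Rr)$ in $\Rr^b$ decreases with $\ep$, so
it is a fixed subspace $E$ for small $\ep$. We must show that the periods of $\eta$
vanish on $E$.

Cover $Y$ by finitely many small convex open balls $B_\mu$, with primitives $f_\mu$ of
$\eta$ near their closures. Apply Yomdin's theorem with $\tau<1/(b+1)$ and merge
overlapping intervals. Then $f_\mu(Z_\ep\cap B_\mu)$ is covered by at most
$N=O(\ep^{-\tau})$ disjoint open intervals $I$, each of length at most $N\ep$. The
$O(N)$ open sets $Z_\ep\cap B_\mu\cap f_\mu^{-1}(I)$ cover $Z_\ep$. Take them as the
vertices of a graph, and join two of them when they meet.

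A cycle $W_1,\dots,W_l$ of this graph gives a closed chain of balls
$B_{\mu_1},\dots,B_{\mu_l}$. All loops that follow this chain have the same class in
$\Zz^b$, and its norm is $O(l)$. If $y_j\in W_j\cap W_{j+1}$, the period of $\eta$ on
this class is
$$\sum_j\big(f_{\mu_j}(y_j)-f_{\mu_j}(y_{j-1})\big),$$
which is at most $lN\ep$ in absolute value. Every loop in $Z_\ep$ follows a cycle of
the graph, and cycles are sums of simple cycles, for which $l=O(N)$.

Hence a given $v\in E$ is a linear combination of at most $b$ independent vectors of
$\Zz^b$, of norm $O(N)$ and period $O(N^2\ep)$. These vectors have a nonzero maximal
minor, which is an integer. By Cramer's rule the coefficients are $O(N^{b-1})$. So the
period of $\eta$ on $v$ is $O(N^{b+1}\ep)$, and this tends to $0$ with $\ep$.
\end{preuve}

For $m\ge2$, let $M_m\subset M^m$ be the set of $m$-tuples of distinct points with the
same image. As $\iota$ is locally injective, $M_m$ is compact, and it is empty for large
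$m$. By hypothesis $M_m$ is a manifold for $m\ge3$. Its components may have different
dimensions.

For a smooth $1$-form $\sigma$ on $\Cc^n$, let $\Lambda_\sigma(t,t')$ be the integral of
$\sigma$ over the segment from $\iota(t)$ to $\iota(t')$. Let $p_1,p_2$ be the
projections of $M\times M$. Differentiating under the integral sign gives
\begin{equation}\label{segment}
p_1^*\iota^*\sigma-p_2^*\iota^*\sigma+d\Lambda_\sigma=O(|\iota(t)-\iota(t')|).
\end{equation}

\begin{prop}
There are a neighbourhood $U$ of $S$, a real closed $1$-form $\alpha$ on $U$ and a real
function $\theta\in C^\infty(M)$ such that:\\
\hspace*{.5cm}$\bullet$ $d\theta=\iota^*(\lam-\alpha)$,\\
\hspace*{.5cm}$\bullet$ $\theta$ is constant on each fibre of $\iota$ with at least three
points,\\
\hspace*{.5cm}$\bullet$ $\alpha$ is a finite sum $\sum c_j\alpha_j$, where $c_j\in\Rr$ and
$i\alpha_j=dE_j/E_j$ for smooth maps $E_j:U\to S^1$.
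\end{prop}

\begin{preuve}
For $\sigma=\lam$, the left side of (\ref{segment}) is a closed form on $M\times M$. It
vanishes at the points of $M_2$, and changes sign when the factors are exchanged. By
Lemma~2 it has a primitive $a$ near $M_2$, which we may take antisymmetric.

The compact set $a(M_2)$ has measure zero by Sard's theorem, so it is totally
disconnected. On the compact manifold $M_3$, the function $a(t_1,t_2)$ has zero
differential, so it takes a finite symmetric set of values. We can therefore find an odd
locally constant function $\kappa$ near $a(M_2)$ that fixes each of these values.
Replacing $a$ by $a-\kappa\circ a$, we may assume that $a(t_1,t_2)=0$ on $M_3$.

Let $p\in S$ have preimages $t_1,\dots,t_m$. Near these points choose a primitive
$\theta_p$ of $\iota^*\lam$ with $\theta_p(t_j)-\theta_p(t_l)=a(t_j,t_l)$ for $j\ne l$.
This is possible by antisymmetry if $m=2$, and because the right sides vanish if $m\ge3$.
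The functions $\theta_p(t)-\theta_p(t')+\Lambda_\lam(t,t')$ and $a(t,t')$ have the same
differential, so they agree near $(t_j,t_l)$. We obtain a finite cover of $S$ by open sets
$U_\mu$, and primitives $\theta_\mu$ of $\iota^*\lam$ on $\iota^{-1}(U_\mu)$, such that
$$\theta_\mu(t)-\theta_\mu(t')=a(t,t')\quad\text{for all }(t,t')\in M_2\text{ over }U_\mu.$$

Thus $\theta_\mu-\theta_\nu$ is locally constant, and constant on the fibres of $\iota$.
It descends to a locally constant function $c_{\mu\nu}$ on $S\cap U_\mu\cap U_\nu$. Shrink
the $U_\mu$ slightly and intersect them with a small neighbourhood $U$ of $S$. The
$c_{\mu\nu}$ then extend to a locally constant cocycle on $U$. A partition of unity gives
smooth functions $F_\mu$ with $F_\mu-F_\nu=c_{\mu\nu}$. Put $\alpha=dF_\mu$ and
$\theta=\theta_\mu-F_\mu\circ\iota$. These are globally defined and have the first two
properties.

Finally, take for $U$ the interior of a compact smooth domain. Then $H^1(U,\Rr)$ is spanned
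by the classes of maps to $S^1$, so $\alpha=\sum c_j\alpha_j+dF$. Replace $\alpha$ by
$\alpha-dF$ and $\theta$ by $\theta+F\circ\iota$.
\end{preuve}

\subsection{Construction of $\db$-flat extensions}

We first solve the $\db$-equation to infinite order on all branches at once. This needs no
hypothesis on their intersections.

\begin{lemma}
Let $\beta$ be a smooth $\db$-closed $(0,1)$-form near $S$, and let $\ep>0$. There is
$u\in C^\infty(\Cc^n)$ such that $|u|\le\ep$ and $\db u-\beta$ is flat on $S$. In
particular, the functions $\db$-flat on $S$ are dense in $C(S)$.
\end{lemma}

\begin{preuve}
The set $S$ is a finite union of compact sets $K$, each lying in an $n$-dimensional totally
real submanifold $W$ of a small ball. We treat them one at a time, subtracting $\db u$ from
$\beta$ at each step. So suppose that $\beta$ is already flat on a compact set $X$, possibly
empty. We look for a small $u$ with $\db u-\beta$ flat on $X\cup K$.

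On the ball write $\beta=\db w$. Subtracting from $w$ a $\db$-flat extension of $w_{|W}$, we
get a function $v$ that vanishes on $W$, with $\db v-\beta$ flat on $W$. Along $W$, the
complexified tangent space of $\Cc^n$ is spanned by the $\partial/\partial\bar z_j$ and by
vector fields tangent to $W$. Write each derivative in terms of these fields, with the
$\partial/\partial\bar z_j$ acting first. For $p\in K$ and all $N$ this gives
$$|D^\gamma v(p)|\le C_\gamma\sum_{|\gamma'|<|\gamma|}|D^{\gamma'}\beta(p)|=O(d^N(p,X)).$$
Hence the jets of $v$ on $K$ and the zero jets on $X$ together satisfy the conditions of
Whitney's extension theorem [Wh1]. Let $u$ be a smooth function with these jets. It vanishes
on $X\cup K$, so we can make it small by a cut-off equal to $1$ near $X\cup K$.

For the last assertion, take $\beta=\db g$ with $g$ smooth, and consider $g-u$.
\end{preuve}

Next we extend $\phi+i\theta$ from each branch separately, as in [Du,Si] and [Ga]. We need
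to prescribe the $2$-jet of the extension.

Let $\iota_V:V\to U$ be an immersion of a compact manifold without boundary, and let $\theta$
be a function on $V$ with $d\theta=\iota_V^*(\lam-\alpha)$. Let $N$ be a small neighbourhood
of $V$ in its Euclidean normal bundle. The map $\pi(\tau,v)=\iota_V(\tau)+v$ is a local
diffeomorphism from $N$ to $U$. We use it to define holomorphic charts on $N$ and to pull
back $\phi$ and $\alpha$.

For $q=\iota_V(\tau)$, let $\langle v,w\rangle=\sum\phi_{z_j\bar z_l}(q)v_j\bar w_l$ be the
Levi form. By isotropy it is real on $T_\tau V$. Choose an orthonormal basis $(e_l)$ of
$T_\tau V$ for this form and put
$$B_\tau(v)=\sum_l\langle v,e_l\rangle^2.$$
This complex quadratic form does not depend on the basis. \textit{It is real on every
isotropic subspace containing $T_\tau V$.}

\begin{lemma}
There is $h\in C^\infty(N)$ such that $h=\phi+i\theta$ on $V$, the form
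$\db h+i\alpha^{0,1}$ is flat on $V$, and in the chart at each $\tau\in V$
\begin{equation}\label{jet}
(\phi-\re h)(q+v)=\langle v,v\rangle-\re B_\tau(v)+O(|v|^3).
\end{equation}
If $N$ is small enough, then for $(\tau,v)\in N$
\begin{equation}\label{decay}
c|v|^2\le(\phi-\re h)(\tau,v)\le C|v|^2.
\end{equation}
\end{lemma}

\begin{preuve}
We first work locally, with $\alpha=dF$. Let $H$ be a $\db$-flat extension of
$\phi+i(\theta+F)$ from $V$. Enlarge $V$ to a totally real submanifold of dimension $n$, and
extend equations of $V$ from this submanifold. We get $\db$-flat functions $\zeta_l$ that
vanish on $V$, and whose differentials form a basis of the complex linear forms vanishing on
$TV$.

Along $V$, the form $dH-2\partial\phi$ is complex linear. It vanishes on $TV$, because
$2\partial\phi=d\phi+i\lam$. After adding to $H$ a combination of the $\zeta_l$ with
$\db$-flat coefficients, we have $dH=2\partial\phi$ along $V$. Then $\phi-\re H$ vanishes on
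$V$ together with its differential.

Its quadratic part at $\tau$ is $\langle v,v\rangle-\re Q(v,v)$, where $Q$ is complex
bilinear and symmetric. This real quadratic form has $T_\tau V$ in its kernel. For
$e\in T_\tau V$, the complex linear forms $Q(.,e)$ and $\langle.,e\rangle$ thus have the same
real part, and so they are equal. The polarization of $B_\tau$ satisfies the same identity.
Hence $Q-B_\tau$ is a combination of the $d\zeta_l\,d\zeta_m$. Subtract from $H$ the
corresponding combination of the $\zeta_l\zeta_m$, with $\db$-flat coefficients. Then
$h=H-iF$ is a local solution.

The difference of two local solutions is $\db$-flat, vanishes on $V$, and has real part
$O(d^3(.,V))$. Its Taylor polynomials at points of $V$ are holomorphic, so it is itself
$O(d^3(.,V))$. We can therefore patch the local solutions with a partition of unity that is
$\db$-flat on $V$. To obtain one, extend a partition of unity on $V$ and divide by the sum.

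In orthonormal coordinates where $T_\tau V=\Rr^d\times0$, the quadratic form in (\ref{jet})
is $2\sum_{l\le d}(\im v_l)^2+\sum_{l>d}|v_l|^2$. This gives (\ref{decay}).
\end{preuve}

\subsection{Choice of the exponent}

\begin{lemma}
There are arbitrarily large real numbers $k$ such that
$$\big|1+e^{ik(\theta(t)-\theta(t'))}\big|\ge ck^{-2/3}\quad\text{whenever}\quad
|\iota(t)-\iota(t')|\le k^{-2}.$$
\end{lemma}

\begin{preuve}
Let $\sigma$ be a smooth form on $\Cc^n$ equal to $\lam-\alpha$ near $S$, and let
$$f(t,t')=\theta(t)-\theta(t')+\Lambda_\sigma(t,t').$$
On the set where $|\iota(t)-\iota(t')|\le K^{-2}$, we have $\Lambda_\sigma=O(K^{-2})$, and
$df=O(K^{-2})$ by (\ref{segment}). By Yomdin's theorem with $\tau=1/4$, the values of
$\theta(t)-\theta(t')$ on this set lie in $O(K^{1/2})$ intervals of length $K^{-2}$.

For the centre $x$ of each interval, discard the $k\in[K,2K]$ for which $kx$ is within
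$K^{-2/3}$ of $\pi+2\pi\Zz$. If $|x|\le1/K$, then $|kx|\le2$ and nothing is discarded.
Otherwise $kx$ runs over an interval of length at least $1$, and the proportion discarded is
$O(K^{-2/3})$. The total proportion is $O(K^{-1/6})$, so some $k$ remains when $K$ is large.
Moving $x$ within its interval changes $kx$ by at most $1/K$, so this $k$ has the required
property.
\end{preuve}

From now on $k$ is one of these numbers.

\subsection{The lower bound on $S$}

Let $\mu$ be the largest cardinality of a fibre of $\iota$. Put $V^1=M$. For $3\le m\le\mu$,
let $V^m$ be the quotient of $M_m$ by the free action of the symmetric group. There is no
$V^2$. By the hypothesis and Proposition~1, $\iota$ and $\theta$ induce on each $V^m$ an
immersion and a function to which Lemma~4 applies.

We get functions $h$ on neighbourhoods $N^m$ of the $V^m$. Let $\chi$ be a cut-off function on
each $N^m$, with compact support and equal to $1$ near $V^m$. Given constants $A_m>0$ with
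$A_1=1$, put
$$\sigma_k(z)=\sum_mA_m\sum_{w\in N^m,\ \pi(w)=z}\chi(w)e^{kh(w)}.$$
This function is smooth and supported in a fixed compact subset of $U$. The number of nonzero
terms is bounded.

\begin{prop}
The $A_m$ can be chosen so that $|\sigma_k|\ge ck^{-3}e^{k\phi}$ on $S$ for large $k$.
\end{prop}

\begin{preuve}
Let $p\in S$ have branches $V_1,V_2,\dots$ For each set $J$ of indices with $|J|=1$ or
$|J|\ge3$, put $V_J=\bigcap_{j\in J}V_j$ and $d_J=d(.,V_J)$. The $V_J$ are the branches at $p$
of the $V^m$. On a small ball around $p$, (\ref{decay}) gives
$$\sigma_k=\sum_JA_{|J|}e^{kh_J}+O(k^{-\infty})e^{k\phi},\qquad
cd_J^2\le\phi-\re h_J\le Cd_J^2,$$
where $h_J$ is the function $h$ on the sheet containing $V_J$. Since the intersections are
clean, we have on this ball
\begin{equation}\label{clean}
\max_{j\in J}d_j\le d_J\le C\max_{j\in J}d_j.
\end{equation}
Finitely many such balls cover $S$, so we may use the same constants in all of them.

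Suppose that $q\in V_J\cap V_1$ lies on at least three branches. Then $h_J-h_1$ vanishes at $q$,
by Proposition~1, and it is $\db$-flat at $q$. Write $B_{J,q}$ for the quadratic form attached
to $V_J$ at $q$. By (\ref{jet}),
\begin{equation}\label{diff}
(h_J-h_1)(z)=B_{J,q}(z-q)-B_{1,q}(z-q)+O(|z-q|^3).
\end{equation}

Fix $z\in S$ in the ball. If there is only one branch, the bound is clear. Otherwise number the
branches so that $0=d_1\le d_2\le d_3\le\cdots$ at $z$, and put
$$R_J=e^{k(h_J-h_1)(z)},\qquad x_J=kd_J^2(z),\qquad\text{so that}\quad
e^{-Cx_J}\le|R_J|\le e^{-cx_J}.$$
We must bound $\Sigma=\sum A_{|J|}R_J=1+R_2+\cdots$ from below. For $J\ne\{1\},\{2\}$ put
$J^+=J\cup\{1,2\}$. By our numbering and (\ref{clean}), we have $d_{J^+}\le Cd_J$ at $z$. Hence
\begin{equation}\label{bad}
|R_J|\le e^{-cx_{J^+}}.
\end{equation}
Call $J$ \textit{close} if $1\in J$, $|J|\ge3$ and $d_J(z)\le k^{-2/5}$. We claim that for close
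$J$ and large $k$,
\begin{equation}\label{good}
\re R_J\ge ce^{-Cx_J},\qquad \re(1+R_2)\ge\frac{c}{1+x_J}.
\end{equation}

For the first inequality, let $q$ be the point of $V_J$ nearest to $z$. The vector $z-q$ is
within $O(d_J^2)$ of $T_qV_1$, where both $B_{J,q}$ and $B_{1,q}$ are real. By (\ref{diff}), the
argument of $R_J$ is $O(kd_J^3)=O(k^{-1/5})$, which is enough.

For the second, let $q$ be the point of $V_{J^+}$ nearest to $z$, so that $|z-q|=O(d_J)$. The
vector $z-q$ is within $O(d_J^2)$ of $T_qV_1$, and within $O(d_2+d_J^2)$ of $T_qV_2$. By
(\ref{diff}), the argument of $R_2$ is
$$O(kd_Jd_2+kd_J^3)=O\big(\sqrt{x_Jx_2}+k^{-1/5}\big).$$
If $x_2\le c'/(1+x_J)$, with $c'$ a small constant, this gives $\re(1+R_2)\ge1$. Otherwise
$\re(1+R_2)\ge1-e^{-cx_2}$, which is at least a constant times $1/(1+x_J)$. This proves
(\ref{good}).

Fix $c$ and $C$ for which (\ref{bad}) and (\ref{good}) hold. They do not depend on the $A_m$.
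Choose $A_3,A_4,\dots$ successively so that
\begin{equation}\label{coeff}
A_me^{-cx}\le2^{-\mu-1}\Big(\frac{c}{1+x}+A_{m'}\,ce^{-Cx}\Big)
\quad\text{for all }x\ge0\text{ and }m<m'.
\end{equation}
This is possible because the first term on the right suffices for large $x$, while a large
$A_{m'}$ takes care of the remaining bounded interval.

Suppose first that some $J$ is close. All terms of
$$\Pi=\re(1+R_2)+\sum_{J\text{ close}}A_{|J|}\re R_J$$
are positive, and $\Pi\ge c/(1+k^{1/5})$. Consider another term of $\Sigma$, with index $J$. If
$J^+$ is not close, the term is $O(k^{-\infty})$ by (\ref{bad}). If $J^+$ is close, then
$|J^+|>|J|$, because $J$ is not close. By (\ref{bad}), (\ref{good}) and (\ref{coeff}), the term
then has modulus at most $2^{-\mu-1}\Pi$. There are at most $2^\mu$ terms, so
$\re\Sigma\ge\Pi/2-O(k^{-\infty})$. This is more than we need.

Suppose now that no $J$ is close. Then $\Sigma=1+R_2+O(k^{-\infty})$. If $d_2\ge k^{-2}$, we have
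$|1+R_2|\ge1-e^{-ck^{-3}}$. If $d_2<k^{-2}$, write $z=\iota(t)$ with $t$ in the first branch, and
let $\iota(t')$ be the nearest point of the second branch. Then
$$R_2=e^{ik(\theta(t')-\theta(t))}+O(1/k),$$
and by Lemma~5, $|1+R_2|$ is at least a constant times $k^{-2/3}$.
\end{preuve}

\begin{preuve}[ of Theorem 1]
It remains to compensate for $\alpha$. By Lemma~3 there are functions $u_j$ such that
$\db u_j-i\alpha_j^{0,1}$ is flat on $S$. Write $kc_j=n_j+r_j$ with $n_j\in\Zz$ and $0\le r_j<1$.
Put
$$G_k=\prod_jE_j^{\,n_j}e^{r_ju_j},\qquad s_k=G_k\sigma_k.$$
On the support of $\sigma_k$ we have, uniformly in $k$ and for every $N$,
$$c\le|G_k|\le C,\qquad \db G_k/G_k=ik\alpha^{0,1}+O(d^N(.,S)).$$
A point $w=(\tau,v)$ of $N^m$ satisfies $d(\pi(w),S)\le|v|$. So (\ref{decay}) gives the upper
bound for $|s_k|$ required in Lemma~1. By Lemma~4, and since $\chi=1$ near $V^m$,
$$|\db(G_k\chi e^{kh})|(w)\le C_Nk|v|^Ne^{k\phi-ck|v|^2}$$
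for every $N$. Hence $|\db s_k|=O(k^{-\infty})e^{k\phi}$. Proposition~2 gives the lower bound and
Lemma~3 gives the density, so Lemma~1 applies.
\end{preuve}

\section{The counterexamples}

Both examples consist of graphs over a compact embedded Lagrangian submanifold $L$ that contains
a cube $Q\subset\Rr^n$. We identify a neighbourhood of $L$ with a neighbourhood of the zero
section of $T^*L$ by Weinstein's theorem, in such a way that $(x,\xi)$ corresponds to $x+i\xi$
over $Q$. Graphs of small closed $1$-forms are then Lagrangian. A finite union of totally real
submanifolds contains no open subset of a complex line, so it suffices to find such an open
subset in the hull.

\subsection{One triple point: proof of Theorem 2}

We arrange an infinite sequence of holomorphic triangles tending to the triple point. The
argument principle will carry the absence of zeros of a polynomial from the small triangles back
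to the first one.

\textit{The diagram.} In the $(s,t)$-plane, the \textit{nodes} are the segments
$[3l+1,3l+3]\times\{0\}$, $l\ge2$. The \textit{comb of height $y$} on a set of integers is the
union of the vertical segments from $(m,0)$ to $(m,y)$, for $m$ in the set, and of the smallest
horizontal interval containing the points $(m,y)$. Put $\gamma=3/4$. We use the following
pairwise disjoint combs, each with a type and a value (see Fig.~1). Here $\nu\ge1$.

\begin{center}
\begin{tabular}{c|l|c|c|c}
comb & integers & height & type & value\\ \hline
$A_\nu$ & $9\nu+3,\ 9\nu+4$ & $1$ & $12$ & $\gamma^{\nu+1}$\\
$B_\nu$ & $9\nu+2,\ 9\nu+7$ & $-1$ & $23$ & $\gamma^{\nu+1}$\\
$C_\nu$ & $9\nu+6,\ 9\nu+9,\ 9\nu+10$ & $1$ & $13$ & $\gamma^{\nu}$\\
$C_0$ & $9,\ 10$ & $1$ & $13$ & $1$\\
$W^+$ & $7,\ 14,\ 23,\ 32,\ 41,\dots$ & $2$ & $23$ & $0$\\
$W^-$ & $8,\ 17,\ 26,\ 35,\dots$ & $-2$ & $12$ & $0$
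\end{tabular}
\end{center}

\begin{center}
\setlength{\unitlength}{.48cm}
\begin{picture}(24,5)(6,-2.5)
\put(7,2){\line(1,0){21}}\put(8,-2){\line(1,0){20}}
\put(7,0){\line(0,1){2}}\multiput(14,0)(9,0){2}{\line(0,1){2}}
\multiput(8,0)(9,0){3}{\line(0,-1){2}}
\put(9,1){\line(1,0){1}}\multiput(15,1)(9,0){2}{\line(1,0){4}}
\multiput(9,0)(9,0){3}{\line(0,1){1}}\multiput(10,0)(9,0){3}{\line(0,1){1}}
\multiput(15,0)(9,0){2}{\line(0,1){1}}
\multiput(12,1)(9,0){2}{\line(1,0){1}}
\multiput(12,0)(9,0){2}{\line(0,1){1}}\multiput(13,0)(9,0){2}{\line(0,1){1}}
\multiput(11,-1)(9,0){2}{\line(1,0){5}}
\multiput(11,0)(9,0){2}{\line(0,-1){1}}\multiput(16,0)(9,0){2}{\line(0,-1){1}}
\put(9.1,1.2){\scriptsize$C_0$}\put(12.1,1.2){\scriptsize$A_1$}
\put(16.6,1.2){\scriptsize$C_1$}\put(21.1,1.2){\scriptsize$A_2$}
\put(25.6,1.2){\scriptsize$C_2$}\put(13.1,-1.6){\scriptsize$B_1$}
\put(22.1,-1.6){\scriptsize$B_2$}
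\put(28.2,1.8){\scriptsize$W^+$}\put(28.2,-2.2){\scriptsize$W^-$}
\linethickness{2pt}\multiput(7,0)(3,0){7}{\line(1,0){2}}
\end{picture}

{\small\textbf{Fig. 1.} The combs, and the nodes in bold.}
\end{center}

Each node meets one comb of each type. If $v_{12},v_{23},v_{13}$ are their values, put
$\Delta=v_{12}+v_{23}-v_{13}$. Since $2\gamma^2>1$, the signs are as follows.

\begin{center}
\begin{tabular}{c|c|c}
node & combs & sign of $\Delta$\\ \hline
$[7,9]$ & $W^-,\ W^+,\ C_0$ & $-$\\
$[9\nu+1,9\nu+3]$ & $A_\nu,\ B_\nu,\ C_{\nu-1}$ & $+$\\
$[9\nu+4,9\nu+6]$ & $A_\nu,\ W^+,\ C_\nu$ & $-$\\
$[9\nu+7,9\nu+9]$ & $W^-,\ B_\nu,\ C_\nu$ & $-$
\end{tabular}
\end{center}

\textit{The functions.} We construct smooth functions $F_1=0$, $F_2$, $F_3$ such that, at every
point of a comb of type $jl$, the difference $F_{jl}=F_l-F_j$ is critical and equal to the value
of the comb.

Consider a node with centre $s_0$. Write the unordered types of its three integer points, from
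left to right, as $jl$, $lm$, $jm$. Near the node take functions of $s$ alone, with
$$F_{jl}'=\kappa(1+s-s_0),\qquad F_{jm}'=\kappa(1-s+s_0),\qquad F_{lm}'=-2\kappa(s-s_0).$$
We have $F_{jm}(s_0+1)-F_{jl}(s_0-1)-F_{lm}(s_0)=\kappa$. So the three prescribed values are
attained for a suitable $\kappa=\pm\Delta\ne0$ and suitable constants of integration. Near the
rest of each comb take constants with the prescribed difference, and elsewhere take $0$.

Our conditions survive patching by a partition of unity. We patch so that the functions are
unchanged near the nodes, are supported in $\{s\ge6,\ |t|\le3\}$, and satisfy
$F_j(s+9,t)=\gamma F_j(s,t)$ for large $s$. All their derivatives then decay exponentially in
$s$. Therefore the functions
$$f_j(x_1,x_2)=F_j(1/x_1,x_2/x_1)\quad(x_1>0),\qquad f_j=0\quad(x_1\le0)$$
are $C^\infty$, flat at $0$, and compactly supported in $(-1,1)^2$. We carry the nodes and combs
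over to the $(x_1,x_2)$-plane, where they accumulate only at $0$. If $n>2$, we multiply the $f_j$
by a cut-off in $x_3,\dots,x_n$ equal to $1$ near $0$. They then have compact support in
$Q=(-1,1)^n$. Put $f_{jl}=f_l-f_j$.

\textit{The immersion.} Let $L$ be the product of $n$ smooth Jordan curves containing $[-2,2]$.
Let $M\to L$ be a three-sheeted covering, either connected or trivial. Let $f\in C^\infty(M)$ be
equal to $f_j$ on the $j$-th lift of $Q$, and to $0$ elsewhere. For small $\ep>0$, the graph of
$\ep\,df$ is a Lagrangian immersion of $M$, of multiplicity at most three, with a triple point
at $0$.

We remove the other triple points by perturbing $f$. Let $Z\subset M$ be the closed set formed by
the three lifts of $0$ and of the nodes, and by the lifts number $j$ and $l$ of each comb of type
$jl$. Let $\mathcal F$ be the Fr\'echet space of smooth functions on $M$ that are flat on $Z$. For
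$g\in\mathcal F$, the function $f+g$ gives no triple point over the nodes. The rest of
$L\setminus\{0\}$ is a countable union of compact sets $K$ of two kinds: arcs of combs that miss
the nodes, and small balls that miss $0$, the nodes and the combs.

Over an arc, one sheet is disjoint from $Z$. Adding a cut-off of a generic linear function on this
sheet removes the triple points over $K$, since a smooth curve has measure zero in $\Rr^n$. Over a
ball we do the same on two sheets, using that a smooth image of the ball has measure zero in
$\Rr^{2n}$. So the $g\in\mathcal F$ giving no triple point over $K$ form a dense open set. By
Baire's theorem some $g$ works for all $K$. We replace $f$ by $\ep(f+g)$ and keep the notation
$f_j$, $f_{jl}$. Let $S$ be the image of the resulting immersion. Its only triple point is $0$.

\textit{The hull.} Let $P$ be a polynomial with no zero on $S$. Choose continuous logarithms
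$\ell_j(x)$ of $P(x+i\nabla f_j(x))$ on $Q$ that agree at $0$. The continuous function
$N_{jl}=(\ell_j-\ell_l)/2\pi i$ is an integer at each critical point of $f_{jl}$. It is therefore
constant on each comb of type $jl$, and zero at the critical points near $0$. Call its values on
$A_\nu,B_\nu,C_\nu$ respectively $a_\nu,b_\nu,c_\nu$. The values on $W^\pm$ are $0$, and $c_\nu=0$
for large $\nu$.

Over a node, the three graphs lie in the complex line $\Cc\times0$. Graphs $j$ and $l$ meet there
over exactly one point $q_{jl}$. Follow the first graph from $q_{13}$ to $q_{12}$, the second to
$q_{23}$, and the third back to $q_{13}$. This is a Jordan curve of signed area
$$-\oint y_1\,dx_1=f_{12}(q_{12})+f_{23}(q_{23})-f_{13}(q_{13})=\ep\Delta.$$
The winding number of $P$ along it is $N_{12}(q_{12})+N_{23}(q_{23})-N_{13}(q_{13})$. Multiplied by
the sign of $\Delta$, this is the number of zeros of $P$ in the enclosed triangle. For the four
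rows of the second table, these numbers are
$$c_0,\qquad a_\nu+b_\nu-c_{\nu-1},\qquad c_\nu-a_\nu,\qquad c_\nu-b_\nu.$$
They are nonnegative, so $c_{\nu-1}\le a_\nu+b_\nu\le2c_\nu$. For large $\nu$ we get
$0\le c_0\le2^\nu c_\nu=0$. Thus $P$ has no zero in the first triangle. As $P$ was arbitrary, this
triangle lies in $r(S)$. $\Box$

\subsection{Finite smoothness: proof of Theorem 3}

We build a closed $1$-form of class $C^r$ whose zero set contains almost closed paths with
nonzero periods. This is a global relative of Whitney's function that is not constant on an arc
of critical points [Wh2]. Whitney's phenomenon requires the dimension to grow with $r$; here the
first Betti number grows instead. The paths come from a substitution, as in the construction of
Rauzy fractals.

Put $\delta=1/(r+2)$. The \textit{gaps} of a compact subset of $\Rr$ are the bounded components of
its complement. We write $(e_j)$ for the standard basis of $\Zz^b$.

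\begin{lemma}
There are an integer $b$, an automorphism $A$ of $\Zz^b$, a number $\beta\in(0,1)$, a homomorphism
$a:\Zz^b\to\Rr$ and a compact set $K\subset\Rr$ of measure zero such that:\\
\hspace*{.5cm}$\bullet$ $a(e_1)=1$ and $a\circ A=\beta a$,\\
\hspace*{.5cm}$\bullet$ the lengths $g$ of the gaps of $K$ satisfy $\sum g^\delta<\infty$,\\
\hspace*{.5cm}$\bullet$ for all $j$ and all $m\ge0$, some lattice path from $0$ to $A^me_j$ has all
its vertices in $a^{-1}(K)$.
\end{lemma}

\begin{preuve}
Let $\beta>0$ solve $\beta(2+\beta)^{b-1}=1$, so that $\beta\le2^{1-b}$. Put
$$a(e_j)=(2+\beta)^{1-j},\qquad Ae_1=e_b,\qquad Ae_{j+1}=e_j-2e_{j+1}.$$
Then $A$ is onto, hence invertible, and $a\circ A=\beta a$. Let
$$K=\Big\{\sum_{m\ge0}\beta^ma(d_m):\ d_m\in\Zz^b,\ \|d_m\|_1\le2\Big\}.$$
There are at most $q=(2b+1)^2$ choices for each $d_m$, and we take $b$ so large that
$q\beta^\delta<1$. With $R=\operatorname{diam}K$, the set $K$ is covered by $q^m$ intervals of
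length $R\beta^m$. So it has measure zero, and at most $q^m$ of its gaps are longer than
$R\beta^m$. Hence $\sum g^\delta\le\sum_m q^{m+1}(R\beta^m)^\delta<\infty$.

For $m=0$ take the path $(0,e_j)$. Given a path for $m$, apply $A$ to it, and divide each step
$\pm Ae_l$ into at most three unit steps. The new vertices have the form $Av+d$, where $v$ is an
old vertex and $\|d\|_1\le2$. They satisfy $a(Av+d)=a(d)+\beta a(v)\in K$.
\end{preuve}

\textit{A function with critical values $K$.} For $x\in K$, let $p(x)$ be the sum of $g^\delta$
over the gaps to the left of $x$, divided by the total sum. The map $p:K\to I=[0,1]$ is continuous
and increasing. Since $K$ has measure zero and $\delta<1$,
\begin{equation}\label{holder}
|p(x)-p(x')|\ge c|x-x'|^\delta.
\end{equation}
Define $\Phi:I\to\Rr$ by $\Phi(p(x))=x$ on $p(K)$. On each gap of $p(K)$, interpolate by an affinely
rescaled copy of one fixed smooth increasing function whose derivative is flat at both ends. The
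gap of $p(K)$ that corresponds to a gap of length $g$ has length proportional to $g^\delta$. With
(\ref{holder}), this gives $\Phi(u)-x=O(|u-p(x)|^{r+2})$ for all $u\in I$ and $x\in K$, and
$$\Phi^{(j)}(u)=O\big(d^{\,r+2-j}(u,p(K))\big),\qquad 1\le j\le r+1,$$
on the gaps. So $\Phi$ is of class $C^{r+1}$, and its derivatives of orders $1$ to $r+1$ vanish on
$p(K)$.

\textit{The two Lagrangians.} Choose a compact connected embedded $C^\infty$ Lagrangian $L$ with
first Betti number at least $b$. To get one, start from a connected Lagrangian immersion with many
transverse double points, such as a suitable graph over a double cover of a torus, and apply
Polterovich's surgery [Po]. Each surgery removes a double point and adds a $1$-handle. After
flattening $L$ near a point and applying a unitary similarity, we may assume that $L$ contains
$Q=(-2,2)^n$. We regard $I$ as a segment of the $x_1$-axis.

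Since $n\ge3$, we can attach to $I$ smooth bands $\Theta_j:[0,1]\times I\to L$, $1\le j\le b$, with
the following properties. They are embedded and disjoint, except that
$\Theta_j(0,u)=\Theta_j(1,u)=u$. Near their ends they have the form $(u,\tau w)$ or
$(u,(1-\tau)w)$, for $2b$ distinct unit vectors $w\in\Rr^{n-1}$. Their core loops are independent
in $H_1(L,\Rr)$. We identify the class of the $j$-th core with $e_j$.

Whenever $x$ and $x+a(e_j)$ both lie in $K$, draw in the $j$-th band the arc
$$\tau\mapsto\Theta_j\big(\tau,\,(1-\tau)p(x)+\tau p(x+a(e_j))\big).$$
Let $D$ be the union of all these arcs; it is compact. We define a multivalued field $F$ of
$(r+1)$-jets on $I\cup D$. On $I$, take the jets of $\Phi(x_1)$. Near $I$, take the jet of the
constant $x$ on every arc that has an end at $p(x)$. Continue these constants along the arcs.
Going once along the $j$-th band changes $F$ by $-a(e_j)$.

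Each local determination of $F$ satisfies Whitney's conditions of order $r+1$. Indeed, consider two
arcs of one band, starting at $p(x)$ and $p(x')$. They have bounded slopes, so by (\ref{holder})
their distance in the band is at least $c|x-x'|^\delta$. Thus $F(y)-F(y')=O(|y-y'|^{r+2})$ within a
band. Now let $y,y'$ be near $I$, and suppose that they lie in different ends of bands or that one
lies on $I$. Let $y_0,y_0'$ be the nearby endpoints of their arcs, with $y_0=y$ if $y\in I$, and
likewise for $y'$. Then
$$|y-y_0|+|y_0-y_0'|+|y_0'-y'|\le C|y-y'|.$$
The Taylor polynomials prescribed at $y$ and $y_0$ are the same, as are those at $y'$ and $y_0'$.
So the conditions follow from those for the function $\Phi(x_1)$.

Let $\eta_0$ be a smooth closed form on $L$ with period $-a(e_j)$ on the $j$-th core. Subtracting a
multivalued primitive of $\eta_0$ from $F$ gives a single-valued field. By Whitney's theorem [Wh1]
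it extends to a function $f\in C^{r+1}(L)$. The closed form $\eta=\eta_0+df$ is of class $C^r$. It
vanishes on $D$, and equals $\Phi'(x_1)\,dx_1$ at the points of $I$. Let $L'$ be the graph of
$\ep\eta$ for a small $\ep>0$.

\textit{The hull.} Let $P$ be a polynomial with no zero on $L\cup L'$. For $y\in L$, let $y^*$ be
the point of $L'$ over $y$, and put $\rho(y)=P(y^*)/P(y)$. The function $\rho:L\to\Cc^*$ is
continuous and equals $1$ on $D$. Its winding numbers on the cores define a homomorphism
$N:\Zz^b\to\Zz$.

A lattice path from Lemma~6 gives a path in $D$ from $p(0)$ to $p(\beta^ma(e_j))$. Closing it by a
subsegment of $I$ gives a loop of class $A^me_j$. For large $m$ this subsegment is so short that
$\rho$ stays close to $1$ on it. So $N(A^me_j)=0$ for all $j$. Since $A$ is invertible, $N=0$.

Now $D$ contains an arc from $p(0)$ to $p(1)$ in the first band. As $N(e_1)=0$, the argument of
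$\rho$ has no net change along the segment $[p(0),p(1)]$. By the argument principle, $P$ has no
zero in the nonempty open subset
$$\{(x_1+iy_1,0,\dots,0):\ p(0)<x_1<p(1),\ 0<y_1<\ep\Phi'(x_1)\}$$
of the line $\Cc\times0$. This set therefore lies in $r(L\cup L')$. $\Box$

\end{document}
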